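\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tpsi}{\widetilde{\psi}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniform Subharmonic Stability of Wave Trains by Freezing the Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Johnson and Perkins that diffusively spectrally stable wave trains in reaction-diffusion systems are nonlinearly stable to $N$-periodic perturbations, uniformly in $N$. The original proof derives a quasilinear equation for a phase-modulated perturbation and then compensates for a loss of derivatives. We instead advance in unit time steps and, at each point in space, linearize about the exact translate of the wave selected by the phase at that point. The phase is then given by an explicit recursion, no derivatives are lost, and the theorem follows by induction, with the original hypotheses, norms and decay rates.
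\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns the stability of wave trains in the reaction-diffusion system
\begin{equation}\label{e:rd}
u_t=u_{xx}+f(u),\qquad x\in\RM,\quad t\geq0,\quad u\in\RM^n,
\end{equation}
with $f\in C^K(\RM^n;\RM^n)$ and $K\geq3$. A wave train is a solution $\phi(k(x-ct))$ with $k>0$ and a $1$-periodic profile $\phi$. After rescaling and passing to the co-moving frame, $\phi$ is an equilibrium of
\begin{equation}\label{e:trav}
u_t=Au+k^{-1}f(u),\qquad A:=k\partial_x^2+c\partial_x.
\end{equation}
The profile equation shows that any such equilibrium in $H^1_{\rm loc}(\RM)$ is of class $C^{K+2}$, and that $\phi'$ lies in the kernel of the linearization
\[
\cL:=A+k^{-1}Df(\phi).
\]
The spectral hypothesis involves the Bloch operators $\cL_\xi:=e^{-i\xi x}\cL e^{i\xi x}$, which act on $L^2_{\rm per}(0,1)$ with domain $H^2_{\rm per}(0,1)$. It goes back to Schneider \cite{S96}.

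\begin{definition}\label{D:spec}
A $1$-periodic equilibrium $\phi$ of \eqref{e:trav} is \emph{diffusively spectrally stable} if
\begin{itemize}
\item[(i)] $\sigma_{L^2(\RM)}(\cL)\subset\{\lambda\in\CM:\Re\lambda<0\}\cup\{0\}$;
\item[(ii)] for some $\theta>0$ one has $\Re\sigma(\cL_\xi)\leq-\theta\xi^2$ for all $\xi\in[-\pi,\pi)$;
\item[(iii)] $0$ is an algebraically simple eigenvalue of $\cL_0$, with eigenfunction $\phi'$.
\end{itemize}
\end{definition}

We perturb $\phi$ by functions of period $N\in\NM$, called \emph{subharmonic} perturbations, and abbreviate $L^p_N:=L^p_{\rm per}(0,N)$ and $H^j_N:=H^j_{\rm per}(0,N)$. For fixed $N$ the operator $\cL$ has a spectral gap on $L^2_N$, and exponential orbital stability is classical. The gap closes as $N\to\infty$, so the neighborhood and the rate obtained in this way degenerate. Johnson and Perkins \cite{JP} showed that both can be made independent of $N$, at the price of algebraic decay. Our purpose is to give a simpler proof of their theorem.

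\begin{theorem}[Johnson--Perkins]\label{T:main}
Let $K\geq3$ and $f\in C^K$, and let $\phi$ be a diffusively spectrally stable $1$-periodic equilibrium of \eqref{e:trav}. There are $\eps,C>0$ with the following property. If $N\in\NM$ and $u_0\in H^K_N$ satisfy
\[
E_0:=\|u_0-\phi\|_{L^1_N}+\|u_0-\phi\|_{H^K_N}<\eps,
\]
then the solution $u$ of \eqref{e:trav} with $u(0)=u_0$ is global, and there is a smooth real function $\tpsi(x,t)$, $N$-periodic in $x$, such that $\tpsi(\cdot,0)\equiv0$ and
\begin{equation}\label{e:result1}
\big\|u\big(\cdot-\tpsi(\cdot,t),t\big)-\phi\big\|_{H^K_N}+\big\|\nabla_{x,t}\tpsi(\cdot,t)\big\|_{H^K_N}\leq CE_0(1+t)^{-3/4}
\end{equation}
for all $t\geq0$. Moreover, there is a constant $\gamma_\infty=\gamma_\infty(N,u_0)\in\RM$ with $|\gamma_\infty|\leq CE_0$ such that, for all $t\geq 0$,
\begin{equation}\label{e:result2}
\Big\|\tpsi(\cdot,t)-\frac{\gamma_\infty}{N}\Big\|_{H^K_N}\leq CE_0(1+t)^{-1/4}.
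\end{equation}
\end{theorem}

The proof in \cite{JP} is modeled on the theory for localized perturbations in \cite{JZ,JNRZ}. It uses the modulated perturbation $v=u(\cdot-\psi,t)-\phi$ of \cite{DSSS}, and rests on the fact that $v+\phi'\psi$ solves the linearized equation up to terms that are quadratic in $v$, $\nabla_{x,t}\psi$ and their derivatives. This fact is obtained by changing variables in \eqref{e:trav}, which makes the equation quasilinear. One then needs a local existence theory for a system coupling $v$ to an implicitly defined phase, and a nonlinear damping estimate to recover the lost derivatives.

Other work on periodic waves controls regularity through tame estimates on the unmodulated perturbation \cite{RS,HJPR1,dR}, or through damping estimates on the forward-modulated perturbation $u-\phi(\cdot+\psi)$ \cite{Z}. The latter method was made uniform in $N$ for the Lugiato--Lefever equation in \cite{HJPR2}. For planar fronts, de Rijk and van Winden \cite{RW} recently simplified the control of regularity by letting the phase solve a forced Hamilton--Jacobi equation. All of these arguments retain an evolution equation for $v$.

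The proof given here does not use such an equation. Let $p$ and $q$ be the phases at times $m$ and $m+1$. To compute $u(x-q(x),m+1)$ at \emph{one} point $x$, we freeze the number $q(x)$ and consider
\[
(y,t)\longmapsto u(y-q(x),m+t).
\]
This rigid translate of $u$ solves the original semilinear equation exactly. By Taylor's theorem, its initial deviation from $\phi$ is $v+\phi'p-q(x)\phi'$ to first order. Since $e^{\cL}\phi'=\phi'$, evolving for one unit of time and evaluating at $y=x$ gives
\[
v(m+1)+\phi'q=e^{\cL}\big(v(m)+\phi'p\big)+\text{quadratic error}.
\]
The phases enter the error through the differences $p(y)-q(x)$, and the heat kernel confines $y$ to the vicinity of $x$. Hence only $p'$ and $q-p$ matter, and not the size of $p$ or $q$. The same translate supplies $K$ derivatives by parabolic smoothing. Lemma \ref{L:freeze} makes these statements precise. It takes the place of the modulated equation, its local existence theory and the damping estimate. What remains is an induction on a single sequence of numbers.

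\begin{remark}
Several ingredients are borrowed. The combination $v+\phi'\psi$, and the choice of $\psi$ so as to absorb the slowest terms in Duhamel's formula, come from \cite{JZ,JNRZ}. Section \ref{S:lin} is a discrete-time version of the linear theory of \cite{HJP,JP}, which we reprove in full. Freezing is modeled on the freezing of coefficients in Schauder theory. Updating a phase at discrete times is a familiar device in orbital stability, see for instance \cite{vW}, and Scheel and Wu \cite{SW} attach a local phase to each period of the wave in their normal form approach. What we have not found in earlier work is Lemma \ref{L:freeze} and its use in place of a modulated equation. The lemma relies on parabolic smoothing, so we make no claim about weakly dissipative models such as those in \cite{HJPR2,Z}.
\end{remark}

Applied with a constant phase, the same lemma also gives convergence to a fixed translate of the wave, another result of \cite{JP}.

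\begin{corollary}\label{C:main}
In the setting of Theorem \ref{T:main}, with a possibly larger $C$ independent of $N$,
\[
\Big\|u(\cdot,t)-\phi\Big(\cdot+\frac{\gamma_\infty}{N}\Big)\Big\|_{H^K_N}\leq CE_0(1+t)^{-1/4},\qquad t\geq0.
\]
\end{corollary}

The paper is organized as follows. Section \ref{S:prelim} collects the Bloch decomposition, some short-time heat kernel bounds, and the consequences of Definition \ref{D:spec}. Section \ref{S:lin} contains the linear estimates. In Section \ref{S:freeze} we prove the frozen phase lemma, and in Section \ref{S:iter} we deduce Theorem \ref{T:main} and Corollary \ref{C:main}. Two elementary sums are estimated in the Appendix. Only textbook semigroup and spectral theory is used without proof.

\section{Preliminaries}\label{S:prelim}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $f,\phi,k,c$ and $K$. In particular, $C$ never depends on $N$. We set
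\[
\|g\|_{X}:=\|g\|_{L^1_N}+\|g\|_{L^2_N},\qquad \omega(z):=e^{-|z|}.
\]
Periodic functions are regarded as functions on $\RM$, and $*$ denotes convolution on $\RM$. Since $N\geq1$, dividing $\RM$ into unit intervals shows that
\begin{equation}\label{e:unit}
\|g\|_{L^\infty}\lesssim\|g\|_{H^1_N},\qquad \big\|\omega*|g|\big\|_{L^\infty}\lesssim\|g\|_{L^1_N}.
\end{equation}

\subsection{Floquet--Bloch Theory on $L^2_N$}

Let $\Omega_N:=\frac{2\pi}{N}\ZM\cap[-\pi,\pi)$, a set with $N$ elements. For $h\in L^2_N$ and $\xi\in\Omega_N$, the function
\begin{equation}\label{e:bloch}
h_\xi(x):=\sum_{l=0}^{N-1}e^{-i\xi(x+l)}h(x+l)
\end{equation}
is $1$-periodic. Orthogonality of the characters of $\ZM/N\ZM$ gives $h=\frac1N\sum_{\xi\in\Omega_N}e^{i\xi x}h_\xi$, as well as the Parseval identity
\begin{equation}\label{e:parseval}
\Big\|\frac1N\sum_{\xi\in\Omega_N}e^{i\xi x}b_\xi\Big\|_{L^2_N}^2=\frac1N\sum_{\xi\in\Omega_N}\|b_\xi\|_{L^2_1}^2
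\qquad\text{for arbitrary } b_\xi\in L^2_1.
\end{equation}
Let $M_\xi:=e^{\cL_\xi}$, acting on $L^2_1$. By the definition of $\cL_\xi$,
\begin{equation}\label{e:rep}
e^{m\cL}h=\frac1N\sum_{\xi\in\Omega_N}e^{i\xi x}M_\xi^mh_\xi,\qquad m=0,1,2,\dots.
\end{equation}

\subsection{Short-Time Heat Kernel Bounds}

Choose $F\in C^K(\RM^n;\RM^n)$ with $F(u)=k^{-1}f(u)$ for $|u|\leq\|\phi\|_{L^\infty}+1$ and $F(u)=-u$ for large $|u|$. Until the cutoff is removed in Section \ref{S:iter}, we work with
\begin{equation}\label{e:cut}
u_t=Au+F(u),
\end{equation}
which has the same equilibrium $\phi$ and the same linearization $\cL$. Solutions are understood in the sense of Duhamel's formula. The derivatives of $F$ of orders $1,\dots,K$ are bounded, so continuous periodic data give a unique global solution. Writing \eqref{e:cut} as $u_t=(A-1)u+(F(u)+u)$, we see that if $\|u(0)-\phi\|_{L^\infty}\leq1$, then
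\begin{equation}\label{e:R}
\|u(t)\|_{L^\infty}\leq R:=\|\phi\|_{L^\infty}+1+\sup_{\eta\in\RM^n}|F(\eta)+\eta|,\qquad t\geq0.
\end{equation}

The operator $e^{tA}$ is convolution with the probability density $(4\pi kt)^{-1/2}e^{-(z+ct)^2/4kt}$. Let $P_t$ be the semigroup obtained by replacing $k$ with $2k$ in this formula. Comparing kernels gives the pointwise bounds
\begin{equation}\label{e:kernel}
|e^{tA}h|\lesssim P_t|h|,\quad |\partial_xe^{tA}h|\lesssim t^{-1/2}P_t|h|\quad(t>0),\qquad
P_t|h|\lesssim\omega*|h|\quad(1\leq t\leq2).
\end{equation}
Suppose that $\zeta_t=A\zeta+B\zeta+b$, where $\zeta(0)$, $b$ and the matrix $B(x,t)$ are bounded and continuous, and $|B|\leq\beta$. As the kernel of $e^{tA}$ is a positive scalar, the Picard iterates for $\zeta$ are dominated in modulus by those for the scalar problem $Z_t=AZ+\beta Z+|b|$, $Z(0)=|\zeta(0)|$. Therefore
\begin{equation}\label{e:compare}
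|\zeta(t)|\leq e^{\beta t}\Big(e^{tA}|\zeta(0)|+\int_0^te^{(t-s)A}|b(s)|\,ds\Big)
\end{equation}
pointwise. In particular, for bounded continuous $h:\RM\to\CM^n$,
\begin{equation}\label{e:eL}
|e^{\cL}h|\lesssim\omega*|h|.
\end{equation}

\begin{lemma}[Short-Time Bounds]\label{L:short}
Let $\phi+w$ be a continuous $N$-periodic solution of \eqref{e:cut} whose initial value is bounded by $R$, and let $g:=w(0)$. Then, pointwise on $\RM$,
\begin{align}
|w(1)-e^{\cL}g|&\lesssim\omega*|g|^2,\label{e:quad}\\
|\partial_x^jw(t)|&\lesssim\omega*|g|\qquad(0\leq j\leq K,\quad 1\leq t\leq2).\label{e:smooth}
\end{align}
If in addition $\|g\|_{H^K_N}\leq1$, then
\begin{equation}\label{e:layer}
\|w(t)\|_{H^K_N}\lesssim\|g\|_{H^K_N}\qquad(0\leq t\leq1).
\end{equation}
\end{lemma}

\begin{proof}
We have $w_t=Aw+Bw$ with $B:=\int_0^1DF(\phi+\sigma w)\,d\sigma$. By \eqref{e:compare} and the Cauchy--Schwarz inequality,
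\begin{equation}\label{e:w0}
|w(t)|\lesssim e^{tA}|g|,\qquad |w(t)|^2\lesssim e^{tA}|g|^2\qquad(0\leq t\leq2).
\end{equation}
The difference $\zeta=w-e^{t\cL}g$ solves $\zeta_t=\cL\zeta+b$ with $\zeta(0)=0$ and $|b|\lesssim|w|^2$. Hence \eqref{e:compare} gives $|\zeta(1)|\lesssim\int_0^1e^{(1-s)A}e^{sA}|g|^2\,ds=e^A|g|^2$, which proves \eqref{e:quad}.

For \eqref{e:smooth} it suffices, by \eqref{e:kernel}, to show for $0\leq j\leq K$ that $w(t)\in C^j$ and
\begin{equation}\label{e:indj}
\sum_{i\leq j}|\partial_x^iw(t)|\lesssim P_t|g|\qquad(j/K\leq t\leq2).
\end{equation}
The case $j=0$ follows from \eqref{e:w0}. Assume \eqref{e:indj} for some $j\leq K-1$, and put $\tau=j/K$. Since $|g|\leq2R$, the $x$-derivatives of $w$ up to order $j$ are bounded on $[\tau,2]$. So are those of $B$, because $F\in C^{j+1}$. The Leibniz rule then gives $|\partial_x^j(Bw)(s)|\lesssim P_s|g|$ for $\tau\leq s\leq2$. We insert this in
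\begin{equation}\label{e:duh}
\partial_x^{j+1}w(t)=\partial_xe^{(t-\tau)A}\partial_x^jw(\tau)+\int_\tau^t\partial_xe^{(t-s)A}\partial_x^j(Bw)(s)\,ds
\end{equation}
and use \eqref{e:kernel} and $P_{t-s}P_s=P_t$ to obtain
\[
|\partial_x^{j+1}w(t)|\lesssim\Big((t-\tau)^{-1/2}+\int_\tau^t(t-s)^{-1/2}\,ds\Big)P_t|g|.
\]
The singularity is integrable, which also justifies the differentiation in \eqref{e:duh}. For $t\geq\tau+1/K$ this proves \eqref{e:indj} with $j+1$ in place of $j$.

For \eqref{e:layer}, put $G_j:=\sum_{i\leq j}|\partial_x^ig|$, so that $G_j\lesssim 1$ for $j\leq K-1$ by \eqref{e:unit}. Repeat the induction with $\tau=0$, writing the first term of \eqref{e:duh} as $e^{tA}\partial_x^{j+1}g$. This gives $\sum_{i\leq j}|\partial_x^iw(t)|\lesssim P_tG_j$ for $0<t\leq1$ and $j\leq K$. Since $P_t$ is a contraction on $L^2_N$, \eqref{e:layer} follows.
\end{proof}

\subsection{Spectral Stability \& the Time-One Bloch Operators}

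Definition \ref{D:spec} enters the proof only through the next lemma, in which $\|\cdot\|$ is the operator norm on $L^2_1$.

\begin{lemma}[Powers of $M_\xi$]\label{L:spec}
There are $\xi_0\in(0,\pi)$, $r\in(0,1)$, a bounded linear functional $\ell$ on $L^2_1$, and numbers $\mu_\xi\in\CM$ satisfying
\begin{equation}\label{e:mu}
|\mu_\xi|\leq e^{-\theta\xi^2},\qquad|\mu_\xi-1|\lesssim|\xi|\qquad(|\xi|\leq\xi_0),
\end{equation}
such that, for all integers $m\geq0$,
\begin{equation}\label{e:powers}
\begin{aligned}
\|M_\xi^m-\mu_\xi^m\phi'\ell(\cdot)\|&\lesssim|\xi|e^{-\theta\xi^2m}+r^m&&(|\xi|\leq\xi_0),\\
\|M_\xi^m\|&\lesssim r^m&&(\xi_0\leq|\xi|\leq\pi).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For continuous $1$-periodic $h$ we have $M_\xi h(x)=\big[e^{\cL}\big(e^{i\xi(\cdot-x)}h\big)\big](x)$. By \eqref{e:eL},
\[
|(M_\xi-M_\eta)h(x)|\lesssim|\xi-\eta|\int_\RM|z|\,\omega(z)|h(x-z)|\,dz,
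\]
and so $\|M_\xi-M_\eta\|\lesssim|\xi-\eta|$.

Each $\cL_\xi$ is sectorial with compact resolvent. Hence $M_\xi$ is compact, and $\sigma(M_\xi)\setminus\{0\}=e^{\sigma(\cL_\xi)}$ by the spectral mapping theorem for analytic semigroups \cite[Section IV.3]{EN}. By Definition \ref{D:spec}(ii), the spectral radius of $M_\xi$ is at most $e^{-\theta\xi^2}$. This includes $\xi=\pi$, since $\cL_\pi$ is conjugate to $\cL_{-\pi}$.

Cutting off periodic eigenfunctions on long intervals shows that $\sigma(\cL_0)\subset\sigma_{L^2(\RM)}(\cL)$. By (i) and the compactness of $M_0$, there is thus an $r_1<1$ with $\sigma(M_0)\setminus\{1\}\subset\{|z|<r_1\}$. The generalized eigenspace of $M_0$ at $1$ is finite dimensional and invariant under $e^{t\cL_0}$, so it is spanned by generalized eigenvectors of $\cL_0$ with eigenvalues in $2\pi i\ZM$. By (i) and (iii), it is spanned by $\phi'$. Its Riesz projection therefore has the form $\Pi_0=\phi'\ell(\cdot)$.

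Fix a small open disc $D$ centered at $1$ with closure in $\{|z|>r_1\}$. If $\xi_0$ is small and $|\xi|\leq\xi_0$, a Neumann series shows that $(z-M_\xi)^{-1}$ exists, is bounded, and is Lipschitz in $\xi$, uniformly for $z$ outside $D\cup\{|z|<r_1\}$. The Riesz projection $\Pi_\xi$ of $M_\xi$ associated with $D$ thus satisfies $\|\Pi_\xi-\Pi_0\|\lesssim|\xi|$, and it has rank one after decreasing $\xi_0$. Let $\mu_\xi$ be the corresponding eigenvalue. Then \eqref{e:mu} follows from the bound on the spectral radius and the identity $(\mu_\xi-1)\Pi_\xi=(M_\xi-1)\Pi_\xi-(M_0-1)\Pi_0$. The formula
\[
M_\xi^m=\mu_\xi^m\Pi_\xi+\frac1{2\pi i}\oint_{|z|=r_1}z^m(z-M_\xi)^{-1}\,dz
\]
gives the first line of \eqref{e:powers} for any $r\geq r_1$.

Finally, choose $r\in[r_1,1)$ with $r>e^{-\theta\xi_0^2}$. For $\xi_0\leq|\xi|\leq\pi$ the same formula holds with the contour $|z|=r$ and without the first term. On this compact set of $(z,\xi)$ the resolvent is continuous, hence bounded, which gives the second line.
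\end{proof}

\section{Uniform Linear Estimates}\label{S:lin}

We now split $e^{m\cL}$ into a phase contribution $\phi's_m$ and a remainder that decays faster. Let $g:\RM\to\RM^n$ be continuous and $N$-periodic, let $h:=e^{\cL}g$, and let $h_\xi$ be as in \eqref{e:bloch}. Guided by \eqref{e:rep} and \eqref{e:powers}, we define
\[
s_0g:=0,\qquad
s_{m+1}g:=\Re\,\frac1N\sum_{\xi\in\Omega_N,\ |\xi|\leq\xi_0}e^{i\xi x}\mu_\xi^m\,\ell(h_\xi)\quad(m\geq0),\qquad
\gamma(g):=\Re\ell(h_0).
\]
Each $s_mg$ is a real trigonometric polynomial of period $N$.

\begin{proposition}[Linear Estimates]\label{P:lin}
For all such $g$ and all integers $m\geq0$, we have $|\gamma(g)|\lesssim\|g\|_X$ and
\begin{align}
\|e^{m\cL}g-\phi's_mg\|_{L^2_N}+\|\partial_xs_mg\|_{H^K_N}+\|(s_{m+1}-s_m)g\|_{H^{K+1}_N}&\lesssim(1+m)^{-3/4}\|g\|_X,\label{e:lin1}\\
\|s_mg-\gamma(g)/N\|_{H^K_N}&\lesssim(1+m)^{-1/4}\|g\|_X.\label{e:lin2}
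\end{align}
\end{proposition}

\begin{proof}
Normalize $\|g\|_X=1$. The $1$-periodic function $G=\sum_{l=0}^{N-1}|g(\cdot+l)|$ satisfies $\|G\|_{L^1_1}=\|g\|_{L^1_N}\leq1$. By \eqref{e:bloch}, \eqref{e:eL} and \eqref{e:unit},
\[
|h_\xi|\lesssim\omega*G\lesssim1\qquad(\xi\in\Omega_N).
\]
In particular $|\gamma(g)|\lesssim1$. As $g$ and $\phi'$ are real, it is enough to prove the estimates with the real parts omitted from the definitions. On the sums defining $s_mg$, a spatial derivative acts as multiplication by $i\xi$, and $|\xi|\leq\pi$. Thus \eqref{e:parseval}, \eqref{e:rep} and Lemma \ref{L:spec} give, for $m\geq0$,
\begin{align*}
\|e^{(m+1)\cL}g-\phi's_{m+1}g\|_{L^2_N}^2&\lesssim\Sigma_1(m)+r^{2m},\\
\|\partial_xs_{m+1}g\|_{H^K_N}^2+\|(s_{m+2}-s_{m+1})g\|_{H^{K+1}_N}^2&\lesssim\Sigma_1(m),\\
\|s_{m+1}g-\gamma(g)/N\|_{H^K_N}^2&\lesssim\Sigma_0(m),
\end{align*}
where
\begin{equation}\label{e:Sigma}
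\Sigma_j(m):=\frac1N\sum_{\xi\in\Omega_N\setminus\{0\}}\xi^{2j}e^{-2\theta\xi^2m}.
\end{equation}
By Lemma \ref{L:sums}, $\Sigma_j(m)\lesssim(1+m)^{-j-1/2}$. This proves \eqref{e:lin1} and \eqref{e:lin2} for $m\geq1$. For $m=0$ they reduce to $\|g\|_{L^2_N}\leq1$, to $\|s_1g\|_{H^{K+1}_N}\lesssim1$, which holds by \eqref{e:parseval}, and to $\|\gamma(g)/N\|_{H^K_N}=N^{-1/2}|\gamma(g)|\lesssim1$.
\end{proof}

\section{Uniform Nonlinear Stability}\label{S:nonlin}

Let $u_0$ be as in Theorem \ref{T:main}, with $\eps\leq1$ so small that $\|u_0-\phi\|_{L^\infty}\leq1$. Let $u$ be the global solution of \eqref{e:cut} with $u(0)=u_0$. By \eqref{e:R}, Lemma \ref{L:short} applies to every translate $u(\cdot-\sigma,t_0+\cdot)$ with $\sigma\in\RM$ and $t_0\geq0$. From \eqref{e:smooth}, and from \eqref{e:unit} with $K\geq3$, we obtain
\begin{equation}\label{e:apriori}
\sup_{t\geq1}\|u(t)\|_{W^{K,\infty}}\lesssim1,\qquad\|u(0)\|_{W^{2,\infty}}\lesssim1.
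\end{equation}

\subsection{Nonlinear Decomposition by Freezing the Phase}\label{S:freeze}

For a real $N$-periodic function $p$, write
\[
V_j^p(x,t):=(\partial_x^ju)(x-p(x),t)-\phi^{(j)}(x).
\]
Thus $V_0^p$ is the perturbation modulated by the phase $p$. The following lemma is the main step of the proof. It requires no smallness of the phases.

\begin{lemma}[Frozen Phase]\label{L:freeze}
Let $m\geq0$ be an integer, let $p,q\in H^2_N$ be real, and set
\[
a:=\|V_0^p(m)\|_{L^2_N}+\|p'\|_{H^1_N}+\|q-p\|_{H^1_N}.
\]
Then
\begin{equation}\label{e:freeze1}
\|V_j^q(t)\|_{L^2_N}\lesssim a\qquad(0\leq j\leq K,\quad m+1\leq t\leq m+2),
\end{equation}
and the defect $\cN:=V_0^q(m+1)+\phi'q-e^{\cL}\big(V_0^p(m)+\phi'p\big)$ satisfies
\begin{equation}\label{e:freeze2}
\|\cN\|_X\lesssim a^2+\|V_1^p(m)\|_{L^2_N}^2.
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $V_0=V_0^p(m)$ and $V_1=V_1^p(m)$. Fix $x\in\RM$, and define the following functions of $y$, in which $q(x)$ is a constant:
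\[
w(y,\tau):=u(y-q(x),m+\tau)-\phi(y),\qquad g(y):=w(y,0),\qquad\delta(y):=p(y)-q(x).
\]
Lemma \ref{L:short} applies to $w$, with constants independent of $x$, and
\begin{equation}\label{e:diag}
(\partial_y^jw)(x,\tau)=V_j^q(x,m+\tau).
\end{equation}
Since $y-q(x)=y-p(y)+\delta(y)$, we may expand $u(\cdot,m)$ about $y-p(y)$, where it has value $\phi(y)+V_0(y)$ and derivative $\phi'(y)+V_1(y)$. By \eqref{e:apriori}, this gives
\begin{equation}\label{e:taylor}
|g|\lesssim|V_0|+|\delta|,\qquad g=V_0+\phi'\delta+\rho\quad\text{with}\quad|\rho|\lesssim|V_1||\delta|+\delta^2.
\end{equation}
When convolving and evaluating at $x$, we meet $\delta(x-z)=D_z(x)$, where $D_z:=p(\cdot-z)-q$. These functions satisfy
\begin{equation}\label{e:Dz}
\|D_z\|_{H^1_N}\leq|z|\,\|p'\|_{H^1_N}+\|p-q\|_{H^1_N}\leq(1+|z|)\,a.
\end{equation}

For $m+1\leq t\leq m+2$, we find from \eqref{e:diag}, \eqref{e:smooth} and \eqref{e:taylor} that
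\[
|V_j^q(x,t)|\lesssim(\omega*|V_0|)(x)+\int_\RM\omega(z)|D_z(x)|\,dz.
\]
This holds for every $x$. Minkowski's inequality and \eqref{e:Dz} now give \eqref{e:freeze1}.

Next, because $e^{\cL}\phi'=\phi'$ and $q(x)$ is a constant, \eqref{e:taylor} gives
\[
e^{\cL}g=e^{\cL}(V_0+\phi'p)-q(x)\phi'+e^{\cL}\rho.
\]
Evaluating at $y=x$ and using \eqref{e:diag}, we obtain
\[
\cN(x)=\big(w(1)-e^{\cL}g\big)(x)+(e^{\cL}\rho)(x).
\]
Hence, by \eqref{e:quad}, \eqref{e:eL} and \eqref{e:taylor},
\[
|\cN(x)|\lesssim\big(\omega*(|V_0|^2+|V_1|^2)\big)(x)+\int_\RM\omega(z)|D_z(x)|^2\,dz
\]
for every $x$. The right side is $\lesssim a^2+\|V_1\|_{L^2_N}^2$ in $L^1_N$ by Fubini's theorem and \eqref{e:Dz}. It obeys the same bound in $L^\infty$ by \eqref{e:unit} and \eqref{e:Dz}. Since $\|\cN\|_{L^2_N}^2\leq\|\cN\|_{L^1_N}\|\cN\|_{L^\infty}$, this proves \eqref{e:freeze2}.
\end{proof}

\subsection{Nonlinear Iteration}\label{S:iter}

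Starting from $\psi_0:=0$ and $v_0:=\cN_0:=u_0-\phi$, define for $m\geq0$, in this order,
\begin{equation}\label{e:recursion}
\left\{\begin{aligned}
\psi_{m+1}&:=\sum_{j=0}^ms_{m+1-j}\cN_j,\\
v_{m+1}&:=u(\cdot-\psi_{m+1},m+1)-\phi,\\
\cN_{m+1}&:=v_{m+1}+\phi'\psi_{m+1}-e^{\cL}(v_m+\phi'\psi_m).
\end{aligned}\right.
\end{equation}
The recursion is explicit. All its terms are real, continuous and $N$-periodic, and each $\psi_m$ is smooth. Iterating the last line gives $v_m+\phi'\psi_m=\sum_{j=0}^me^{(m-j)\cL}\cN_j$. Since $s_0=0$, it follows that
\begin{equation}\label{e:sums}
\begin{gathered}
\psi_m=\sum_{j=0}^ms_{m-j}\cN_j,\qquad
\psi_{m+1}-\psi_m=\sum_{j=0}^m(s_{m+1-j}-s_{m-j})\cN_j,\\
v_m=\sum_{j=0}^m\big(e^{(m-j)\cL}-\phi's_{m-j}\big)\cN_j.
\end{gathered}
\end{equation}
The linear estimate \eqref{e:lin1} therefore yields
\begin{equation}\label{e:am}
a_m:=\|v_m\|_{L^2_N}+\|\psi_m'\|_{H^K_N}+\|\psi_{m+1}-\psi_m\|_{H^{K+1}_N}\lesssim\sum_{j=0}^m(1+m-j)^{-3/4}\|\cN_j\|_X.
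\end{equation}

\begin{proposition}\label{P:iter}
If $\eps$ is sufficiently small, independently of $N$, then for all $m\geq0$
\[
\|\cN_m\|_X\leq E_0(1+m)^{-3/2},\qquad a_m\lesssim E_0(1+m)^{-3/4}.
\]
\end{proposition}

\begin{proof}
The first bound holds for $m=0$. Suppose that it holds for the indices $0,\dots,m$. Then \eqref{e:am} and Lemma \ref{L:sums} give the second bound for the same indices, with a constant independent of $m$. Moreover,
\[
\|V_1^{\psi_m}(m)\|_{L^2_N}\lesssim E_0(1+m)^{-3/4}.
\]
Indeed, for $m=0$ the left side is $\|v_0'\|_{L^2_N}$. For $m\geq1$ it is $\lesssim a_{m-1}$, by \eqref{e:freeze1} started at time $m-1$ with $(p,q)=(\psi_{m-1},\psi_m)$. Now \eqref{e:freeze2} with $(p,q)=(\psi_m,\psi_{m+1})$ gives
\[
\|\cN_{m+1}\|_X\leq C_*E_0^2(2+m)^{-3/2},
\]
where $C_*$ is independent of $m$, $N$ and $u_0$. The induction closes if $\eps\leq1/C_*$.
\end{proof}

It remains to interpolate between integer times.

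\begin{proof}[Proof of Theorem \ref{T:main}]
Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Set $\tpsi(t):=0$ for $0\leq t\leq1$, and
\[
\tpsi(t):=\psi_m+\chi(t-m-1)(\psi_{m+1}-\psi_m)\qquad(m+1\leq t\leq m+2,\quad m\geq0).
\]
This function is smooth in $(x,t)$. For $0\leq t\leq1$, the estimate \eqref{e:result1} follows from \eqref{e:layer}.

Let $m+1\leq t\leq m+2$, and put $q=\tpsi(t)$. By the definition of $a_m$ we have $\|\nabla_{x,t}\tpsi(t)\|_{H^K_N}\lesssim a_m$, and \eqref{e:freeze1} with $p=\psi_m$ gives $\|V_j^q(t)\|_{L^2_N}\lesssim a_m$ for $j\leq K$. By the chain rule,
\[
\partial_x^jV_0^q=V_j^q-\sum_{i=1}^j\partial_x^{j-i}\big[q'\,(\partial_x^iu)(\cdot-q,t)\big],\qquad 0\leq j\leq K.
\]
When the sum is expanded, each term is a derivative of $u$ of order at most $K$, evaluated at $x-q(x)$, times one or more factors from $q',\dots,q^{(K)}$. The derivative of $u$ is bounded by \eqref{e:apriori}. Each of the other factors is $\lesssim a_m\lesssim1$ in both $L^2_N$ and $L^\infty$. Hence $\|V_0^q(t)\|_{H^K_N}\lesssim a_m$, and Proposition \ref{P:iter} gives \eqref{e:result1}.

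We can now remove the cutoff. For each $t$, the map $x\mapsto x-\tpsi(x,t)$ is onto $\RM$, because $\tpsi(\cdot,t)$ is continuous and periodic. After decreasing $\eps$, we deduce from \eqref{e:result1} and \eqref{e:unit} that $|u|\leq\|\phi\|_{L^\infty}+1$ everywhere. Thus $u$ is a global solution of \eqref{e:trav}. Bounded solutions are unique because $f$ is locally Lipschitz, so $u$ is the solution in the theorem.

Finally, set $\gamma_\infty:=\sum_{j\geq0}\gamma(\cN_j)$. By Propositions \ref{P:lin} and \ref{P:iter}, the series converges and $|\gamma_\infty|\lesssim E_0$. By \eqref{e:sums},
\[
\psi_m-\frac{\gamma_\infty}N=\sum_{j=0}^m\Big(s_{m-j}\cN_j-\frac{\gamma(\cN_j)}N\Big)-\frac1N\sum_{j>m}\gamma(\cN_j).
\]
The constant function $1/N$ has $H^K_N$ norm $N^{-1/2}\leq1$. Hence \eqref{e:lin2} and Lemma \ref{L:sums} give
\begin{equation}\label{e:phase}
\Big\|\psi_m-\frac{\gamma_\infty}N\Big\|_{H^K_N}\lesssim E_0(1+m)^{-1/4}+E_0\sum_{j>m}(1+j)^{-3/2}\lesssim E_0(1+m)^{-1/4}.
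\end{equation}
Since $\tpsi(t)$ equals $\psi_0$ on $[0,1]$ and is a convex combination of $\psi_m$ and $\psi_{m+1}$ on $[m+1,m+2]$, this proves \eqref{e:result2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Take the constant phase $q=\gamma_\infty/N$. Then $V_j^q=\partial_x^jV_0^q$, and the norm to be estimated equals $\|V_0^q(t)\|_{H^K_N}$. For $m+1\leq t\leq m+2$, apply \eqref{e:freeze1} with $p=\psi_m$, noting that $a\lesssim E_0(1+m)^{-1/4}$ by Proposition \ref{P:iter} and \eqref{e:phase}. For $t\leq1$, combine \eqref{e:layer} with $\|\phi(\cdot+q)-\phi\|_{H^K_N}\lesssim N^{1/2}|q|\lesssim E_0$.
\end{proof}

\appendix
\section{Two Discrete Sums}

We record the two elementary bounds used above. The comparison with an integral in the first one is taken from \cite{HJP,JP}.

\begin{lemma}\label{L:sums}
Let $\Sigma_j$ be as in \eqref{e:Sigma}. For all $N\in\NM$, all integers $m\geq0$, $j\in\{0,1\}$ and $\alpha\in\{\frac14,\frac34\}$,
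\[
\Sigma_j(m)\lesssim(1+m)^{-j-1/2},\qquad\sum_{l=0}^m(1+m-l)^{-\alpha}(1+l)^{-3/2}\lesssim(1+m)^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Clearly $\Sigma_j(0)\leq\pi^2$. For $m\geq1$ we have $\xi^{2j}e^{-\theta\xi^2m}\leq(\theta m)^{-j}$. The points of $\Omega_N$ have spacing $2\pi/N$ and the Gaussian decreases in $|\xi|$, so
\[
\Sigma_j(m)\leq\frac{(\theta m)^{-j}}N\sum_{\xi\in\Omega_N\setminus\{0\}}e^{-\theta\xi^2m}\leq\frac{(\theta m)^{-j}}{2\pi}\int_\RM e^{-\theta\xi^2m}\,d\xi\lesssim m^{-j-1/2}.
\]
In the second sum, the terms with $l\leq m/2$ contribute $\lesssim(1+m)^{-\alpha}$, and the others contribute $\lesssim(1+m)^{-3/2}(1+m)^{1-\alpha}$.
\end{proof}

\end{document}
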